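\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{charter}
\usepackage[top=3cm, bottom=4cm, left=2.2cm, right=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\rw}{\mathbf{W}}
\newcommand{\rx}{\mathbf{X}}
\DeclareMathOperator{\tr}{tr}

\title{Small ball probabilities, the pigeonhole principle \\ and Gaussian rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

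\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Salkeld's estimate for the Small Ball Probabilities (SBPs) of a Gaussian rough path in the homogeneous H\"older norm, with the same hypotheses and the same exponent.

No correlation inequality is used. We round the dyadic increments of the rough path to a lattice, choose the most likely outcome, and move it to the origin by applying the Cauchy--Schwarz inequality once for each component of the process.

As a complement, we show that a lower bound on the variance of the increments is enough to make the exponent sharp.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Small Ball Probabilities (SBPs) of a random path $X$ measure how unlikely it is that the path stays close to the origin. Given a norm, one asks for the rate of growth of
$$
-\log\Big( \bP\big[ \|X\|<\varepsilon \big] \Big) \qquad \varepsilon\to 0.
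$$
Bounding this quantity from above can be split into two tasks: finding a ball of large measure somewhere, and moving that ball to the origin.

To illustrate the second task, let $X$ be a centred Gaussian vector in $\bR^n$ and let $Q$ be any translate of $[0,1]^n$. If $X'$ is an independent copy of $X$, then $(X-X')/\sqrt2$ has the law of $X$, so
$$
\bP\Big[ |X|_\infty \leq \tfrac{1}{\sqrt2} \Big] \geq \bP\big[ X\in Q,\ X'\in Q \big] = \bP[X\in Q]^2 .
$$
This is weaker than Anderson's inequality, but squaring a probability only doubles its logarithm. Moreover, the argument can be applied to one variable of a bilinear form at a time, and so it extends to iterated integrals.

\subsubsection*{Small ball probabilities and correlation inequalities}

SBPs in H\"older norms go back to \cite{BR} for Brownian motion and to \cite{KLS, St} for more general Gaussian processes; \cite{LS} is a survey. The standard lower bound on the probability combines chaining with the Khatri--\v{S}id\'ak inequality \cite{Kh, Si}, which is a special case of the Gaussian correlation inequality \cite{Ro}. A detailed account of this method is given in \cite{AL}.

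\subsubsection*{Gaussian rough paths}

Friz and Victoir \cite{FV} showed that a Gaussian process with independent components and a sufficiently regular covariance has a canonical lift to a rough path. The SBPs of this lift were estimated by Salkeld \cite[Theorem 4.1]{Sa}, and we know of no other proof of that result. Because the second level of the lift is not Gaussian, the argument of \cite{Sa} first extends the Khatri--\v{S}id\'ak inequality to multilinear elements of the Wiener chaos. It then chooses two families of thresholds and estimates a fourfold product of error functions together with a twofold one, in three separate regimes.

\subsubsection*{Our contributions}

We prove Salkeld's theorem from three elementary lemmas. Lemma \ref{lem:Pigeonhole} finds a box of large measure by Jensen's inequality, Lemma \ref{lem:Recentre} moves it to the origin by the Cauchy--Schwarz inequality, and Lemma \ref{lem:Dyadic} is the usual dyadic chaining. The remaining computation is the sum of two geometric series. The only result about Gaussian rough paths that the proof quotes is the construction of the lift, with its moment bound.

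The devices themselves are borrowed. Rounding, choosing a popular value and subtracting two samples is the partial colouring method of Beck \cite{Be} and Spencer \cite{Sp} in discrepancy theory. Resampling one independent block at a time is the decoupling argument that Costello, Tao and Vu \cite{CTV} use for polynomial Littlewood--Offord inequalities. For Gaussian measures, the passage from a good quantizer to a heavy centred ball is found in \cite{DFMS, GLP}, where it rests on Anderson's inequality. What we add is the observation that these ideas give the sharp exponent for rough paths, with no need for a correlation inequality.

Section \ref{section:Prelim} fixes notation and Section \ref{section:Inequal} contains the two probabilistic lemmas. In Section \ref{section:SBP} we prove the main estimate (Theorem \ref{thm:Main}) and, by a separate argument, its sharpness (Theorem \ref{thm:Both}).

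\section{Preliminaries}
\label{section:Prelim}

We fix $T>0$ and a dimension $d\geq1$. For an interval $I=[s,t]\subseteq[0,T]$ and a path $X$, we write $|I|=t-s$ and $X_I=X_{s,t}=X_t-X_s$. For $l\geq0$, let $\cD_l$ be the set of the $2^l$ intervals $[(m-1)T2^{-l}, mT2^{-l}]$ with $1\leq m\leq 2^l$, and let $\cD=\bigcup_{l\geq 0}\cD_l$.

\subsection{Rough paths}

Let $G^{(2)}(\bR^d)$ be the group of triples $g=(1,b,c)$ with $b\in\bR^d$, $c\in\bR^d\otimes\bR^d$ and $c^{ij}+c^{ji}=b^ib^j$ for all $i,j$, under the product
$$
(1,b,c)\boxtimes(1,b',c')=(1,\ b+b',\ c+c'+b\otimes b').
$$
The Carnot--Carath\'eodory norm $\|\cdot\|_{cc}$ on this group is continuous and subadditive. It satisfies $\|(1,rb,r^2c)\|_{cc}=r\|g\|_{cc}$ for $r>0$, and $|b|\leq\|g\|_{cc}$.

Let $\cA$ be the collection of subsets of $\{1,\dots,d\}$ with one or two elements. Put $g^{\{i\}}=b^i$, and $g^{\{i,j\}}=c^{ij}$ for $i<j$. The numbers $(g^A)_{A\in\cA}$ are global coordinates on the group, so the set $\{g: \max_A|g^A|\leq1\}$ is compact and $\|\cdot\|_{cc}$ is bounded on it by some $\kappa=\kappa(d)$. By homogeneity, for $r>0$,
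\begin{equation}
\label{eq:Coordinates}
|g^A|\leq r^{|A|} \quad \forall A\in\cA \qquad\Longrightarrow\qquad \|g\|_{cc}\leq\kappa r .
\end{equation}

A continuous path $\rx:[0,T]\to G^{(2)}(\bR^d)$ has increments $\rx_{[s,t]}=\rx_{s,t}=\rx_s^{-1}\boxtimes\rx_t$, which satisfy Chen's relation $\rx_{s,u}=\rx_{s,t}\boxtimes\rx_{t,u}$. Its homogeneous $\alpha$-H\"older norm is
$$
\|\rx\|_\alpha=\sup_{0\leq s<t\leq T}\frac{\|\rx_{s,t}\|_{cc}}{|t-s|^\alpha}.
$$

\subsection{Lifting a Gaussian process}

We work under the same hypothesis as \cite{Sa}.

\begin{assumption}
\label{assumption:Cov}
The process $W=(W^1,\dots,W^d)$ on $[0,T]$ is continuous, centred and Gaussian, and its components are independent. There are $\varrho\in[1,3/2)$ and $0<M<\infty$ such that, for every $i$ and all $s<t$,
$$
\sup_{D,D'}\bigg(\sum_{I\in D,\ I'\in D'}\Big|\bE\big[W^i_I\, W^i_{I'}\big]\Big|^\varrho\bigg)^{1/\varrho}\leq M|t-s|^{1/\varrho},
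$$
where $D$ and $D'$ range over the finite partitions of $[s,t]$ into intervals.
\end{assumption}

The next statement defines the object that we study. It is due to \cite{FV}; for this form see \cite[Proposition 10.3 and Theorem 10.4]{FH}.

\begin{proposition}[The canonical lift]
\label{pro:Lift}
Under Assumption \ref{assumption:Cov}, there is a continuous $G^{(2)}(\bR^d)$-valued process $\rw$ such that, for all $s<t$,
\begin{equation}
\label{eq:Riemann}
\rw_{s,t}^{\{i\}}=W^i_{s,t},
\qquad
\rw_{s,t}^{\{i,j\}}=\lim_{D}\sum_{[u,v]\in D}W^i_{s,u}W^j_{u,v}\quad (i<j),
\end{equation}
the limit being in $L^2$ as the mesh of the partition $D$ of $[s,t]$ tends to $0$. For each real $p\geq1$ there is a constant $C_p=C_p(\varrho,M,d,T)$ such that, for all intervals $I$ and all $A\in\cA$,
\begin{equation}
\label{eq:Moments}
\bE\Big[\big|\rw^A_I\big|^{2p/|A|}\Big]\leq C_p|I|^{p/\varrho}.
\end{equation}
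\end{proposition}

\section{Two elementary inequalities}
\label{section:Inequal}

\subsection{A pigeonhole inequality}

The random variables in the first lemma may depend on each other in any way.

\begin{lemma}
\label{lem:Pigeonhole}
Let $N=(N_1,\dots,N_n)$ be an integrable random vector with values in $\bZ^n$. Then
$$
\max_{z\in\bZ^n}\bP[N=z]\geq\exp\Big(-3\sum_{j=1}^n\sqrt{\bE|N_j|}\Big).
$$
\end{lemma}

\begin{proof}
Put $a_j=\sqrt{\bE|N_j|}$. Coordinates with $a_j=0$ vanish almost surely and can be discarded. For $a>0$ we have
$$
\sum_{m\in\bZ}e^{-|m|/a}=1+\frac{2}{e^{1/a}-1}\leq1+2a\leq e^{2a}.
$$
Hence, by Jensen's inequality,
\[
e^{-\sum_j a_j}\leq\bE\Big[e^{-\sum_j|N_j|/a_j}\Big]=\sum_{z\in\bZ^n}\bP[N=z]\prod_{j=1}^n e^{-|z_j|/a_j}\leq e^{2\sum_j a_j}\max_{z\in\bZ^n}\bP[N=z]. \qedhere
\]
\end{proof}

\subsection{A translation inequality}

\begin{lemma}
\label{lem:Recentre}
Let Assumption \ref{assumption:Cov} hold. For $j=1,\dots,n$, let $Z_j=\lambda_j\rw_{I_j}^{A_j}$, where $\lambda_j\in\bR$, $I_j\subseteq[0,T]$ is an interval and $A_j\in\cA$. Then for every $z\in\bR^n$,
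$$
\bP\Big[|Z_j|\leq1\ \ \forall j\Big]\geq\bP\Big[|Z_j-z_j|\leq\tfrac12\ \ \forall j\Big]^{2^d}.
$$
\end{lemma}

\begin{proof}
Write $Z=(Z_1,\dots,Z_n)$. Given a product of compact intervals $Q=Q_1\times\dots\times Q_n$ and $k\in\{1,\dots,d\}$, let $S_kQ$ be the box with sides
$$
(S_kQ)_j=\begin{cases}\big\{(x-y)/\sqrt2:\ x,y\in Q_j\big\}&\mbox{if }k\in A_j,\\ Q_j&\mbox{if }k\notin A_j.\end{cases}
$$
We claim that
\begin{equation}
\label{eq:OneStep}
\bP[Z\in S_kQ]\geq\bP[Z\in Q]^2.
\end{equation}

Let $V$ be a copy of $W^k$ that is independent of $W$. Form $W'$ and $W''$ from $W$ by replacing the component $W^k$ with $V$ and with $(W^k-V)/\sqrt2$ respectively. The components are independent, centred and Gaussian, so both processes have the law of $W$. By \eqref{eq:Riemann}, $Z=F(W)$ almost surely for a Borel map $F$, and the vectors $Z'=F(W')$ and $Z''=F(W'')$ are given by the same $L^2$ limits with $W'$ and $W''$ in place of $W$. The increments and Riemann sums in \eqref{eq:Riemann} are linear in each component that they involve. Passing to the limit, we have almost surely
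$$
Z''_j=(Z_j-Z_j')/\sqrt2\quad\mbox{if }k\in A_j,\qquad Z_j''=Z_j\quad\mbox{if }k\notin A_j.
$$
Given $(W^i)_{i\neq k}$, the vectors $Z$ and $Z'$ are independent and identically distributed. Therefore
$$
\bP[Z''\in S_kQ]\geq\bP[Z\in Q,\ Z'\in Q]=\bE\Big[\bP\big[Z\in Q\,\big|\,(W^i)_{i\neq k}\big]^2\Big]\geq\bP[Z\in Q]^2
$$
by the Cauchy--Schwarz inequality. As $Z''$ has the law of $Z$, this proves \eqref{eq:OneStep}.

Now start from $Q=z+[-\frac12,\frac12]^n$ and apply \eqref{eq:OneStep} for $k=1,\dots,d$ in turn. The $j$-th side is modified $|A_j|$ times, that is, once or twice. Each modification centres it at $0$ and multiplies its length by $\sqrt2$. Thus $S_d\cdots S_1Q\subseteq[-1,1]^n$, and the lemma follows.
\end{proof}

\section{Small ball probabilities for the lifted process}
\label{section:SBP}

Our main goal is the following estimate, which is \cite[Theorem 4.1]{Sa}.

\begin{theorem}
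\label{thm:Main}
Let $W$ satisfy Assumption \ref{assumption:Cov}, let $\rw$ be its lift and let $\frac13<\alpha<\frac1{2\varrho}$. Put $\beta=\frac1{2\varrho}-\alpha$. There is a constant $C=C(\alpha,\varrho,M,d,T)$ such that, for every $\varepsilon>0$,
$$
\fB(\varepsilon):=-\log\Big(\bP\big[\|\rw\|_\alpha<\varepsilon\big]\Big)\leq C\varepsilon^{-1/\beta}.
$$
\end{theorem}

The exponent is attained as soon as the increments are as large as Assumption \ref{assumption:Cov} allows.

\begin{theorem}
\label{thm:Both}
In the setting of Theorem \ref{thm:Main}, suppose that there are $c,h>0$ such that $\bE\big[|W_{s,t}|^2\big]\geq c|t-s|^{1/\varrho}$ whenever $|t-s|<h$. Then there is $c'>0$ such that, for all sufficiently small $\varepsilon>0$,
$$
c'\varepsilon^{-1/\beta}\leq\fB(\varepsilon)\leq C\varepsilon^{-1/\beta}.
$$
\end{theorem}

In \cite[Theorem 4.3]{Sa}, this two-sided estimate is obtained when the variance of $W_{s,t}$ is a function of $t-s$ that satisfies a doubling condition and a bound on its third derivative. These conditions are not needed here.

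\begin{example}
Fractional Brownian motion with Hurst parameter $H\in(\frac13,\frac12]$ satisfies Assumption \ref{assumption:Cov} with $\varrho=\frac1{2H}$, see \cite[Chapter 10]{FH}, and has $\bE\big[|W_{s,t}|^2\big]=d|t-s|^{2H}$. Hence $\fB(\varepsilon)$ is of exact order $\varepsilon^{-1/(H-\alpha)}$ for $\frac13<\alpha<H$.
\end{example}

\subsection{Preliminaries}

We use the chaining step from the classical proof of Kolmogorov's continuity criterion.

\begin{lemma}[Reduction to dyadic intervals]
\label{lem:Dyadic}
Let $\rx:[0,T]\to G^{(2)}(\bR^d)$ be continuous, with $\|\rx_I\|_{cc}\leq L|I|^\alpha$ for all $I\in\cD$. Then $\|\rx\|_\alpha\leq 2L/(1-2^{-\alpha})$.
\end{lemma}

\begin{proof}
By continuity, it is enough to consider $s<t$ that are endpoints of intervals in $\cD$. The maximal members of $\cD$ contained in $[s,t]$ then form a finite partition of $[s,t]$. At most two of them belong to any one $\cD_l$: among the members of $\cD_l$ inside $[s,t]$, all but possibly the first and the last have their parent inside $[s,t]$. Chen's relation and subadditivity give
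\[
\|\rx_{s,t}\|_{cc}\leq 2L\sum_{l:\ T2^{-l}\leq t-s}(T2^{-l})^\alpha\leq\frac{2L}{1-2^{-\alpha}}|t-s|^\alpha. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}

\begin{proof}
Put $\eta=(1-2^{-\alpha})\varepsilon/(4\kappa)$ and $\tau=\eta^{1/\beta}$. For $I\in\cD$ and $A\in\cA$, define
$$
Z_{I,A}=\frac{\rw_I^A}{(\eta|I|^\alpha)^{|A|}},\qquad N_{I,A}=\big\lfloor Z_{I,A}+\tfrac12\big\rfloor .
$$
If $|Z_{I,A}|\leq1$ for all $(I,A)$, then \eqref{eq:Coordinates} and Lemma \ref{lem:Dyadic} with $L=\kappa\eta$ give $\|\rw\|_\alpha\leq\varepsilon/2$.

Let $J\subset\cD\times\cA$ be finite and let $z$ be a most likely value of $(N_j)_{j\in J}$. Since $|Z_j-N_j|\leq\frac12$, Lemmas \ref{lem:Recentre} and \ref{lem:Pigeonhole} yield
$$
\bP\Big[|Z_j|\leq1\ \ \forall j\in J\Big]\geq\bP\Big[N_j=z_j\ \ \forall j\in J\Big]^{2^d}\geq\exp\Big(-3\cdot2^d\sum_{j\in J}\sqrt{\bE|N_j|}\Big).
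$$
Letting $J$ increase to $\cD\times\cA$, we obtain
\begin{equation}
\label{eq:Sum}
\fB(\varepsilon)\leq3\cdot2^d\sum_{A\in\cA}\sum_{I\in\cD}\sqrt{\bE|N_{I,A}|}.
\end{equation}

It remains to bound this sum. If $N_{I,A}\neq0$ then $|Z_{I,A}|\geq\frac12$, and so $1\leq|N_{I,A}|\leq|2Z_{I,A}|$. Hence $|N_{I,A}|\leq|2Z_{I,A}|^q$ for every $q\geq1$. Taking $q=2p/|A|$ with $p\geq1$ and using \eqref{eq:Moments},
$$
\sqrt{\bE|N_{I,A}|}\leq2^p\sqrt{C_p}\,\bigg(\frac{|I|^{1/(2\varrho)}}{\eta|I|^\alpha}\bigg)^{p}=2^p\sqrt{C_p}\,\Big(\frac{|I|}{\tau}\Big)^{p\beta}.
$$
We use this with $p=\frac1{2\beta}$ and with $p=\frac2\beta$, both of which exceed $1$ because $\beta<\frac12$. Write $x_l=T2^{-l}/\tau$ for the value of $|I|/\tau$ on $\cD_l$, so that $2^l=T/(\tau x_l)$. With a constant $K=K(\alpha,\varrho,M,d,T)$, we get for each $A\in\cA$
$$
\sum_{I\in\cD}\sqrt{\bE|N_{I,A}|}\leq K\sum_{l\geq0}2^l\min\big(x_l^{1/2},x_l^2\big)=\frac{KT}{\tau}\bigg(\sum_{l:\ x_l>1}x_l^{-1/2}+\sum_{l:\ x_l\leq1}x_l\bigg).
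$$
The last two sums are geometric, and are at most $(1-2^{-1/2})^{-1}<4$ and $2$ respectively. By \eqref{eq:Sum},
\[
\fB(\varepsilon)\leq18\cdot2^d\,|\cA|\,KT\,\eta^{-1/\beta}=C\varepsilon^{-1/\beta}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:Both}}

Only the first level of $\rw$ is involved. Bounding an SBP through the sum of the squared covariances of increments is a known technique, see \cite{KLS, LS}. We only need to notice that Assumption \ref{assumption:Cov} controls this sum.

\begin{proof}
The upper bound is Theorem \ref{thm:Main}. For the lower bound, let $n=\big\lfloor T\big(c/(2\varepsilon^2)\big)^{1/(2\beta)}\big\rfloor$ and $\delta=T/n$, with $\varepsilon$ so small that $n\geq1$ and $\delta<h$. Let $\xi\in\bR^{nd}$ be the Gaussian vector with entries $\delta^{-1/(2\varrho)}W^i_{(m-1)\delta,m\delta}$, where $1\leq m\leq n$ and $1\leq i\leq d$, and let $\Gamma$ be its covariance matrix. On the event $\|\rw\|_\alpha<\varepsilon$ we have $|\xi|^2\leq n\varepsilon^2\delta^{-2\beta}\leq cn/2$.

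By hypothesis, $\tr\Gamma\geq cn$. Assumption \ref{assumption:Cov} on intervals of length $\delta$ bounds the diagonal entries of $\Gamma$ by $M$, so $|\Gamma_{ab}|\leq M$ for all $a,b$. The same assumption on $[0,T]$, with the independence of the components, gives $\sum_{a,b}|\Gamma_{ab}|^\varrho\leq dM^\varrho T/\delta=dM^\varrho n$. As $\varrho\leq2$, it follows that $\tr(\Gamma^2)=\sum_{a,b}\Gamma_{ab}^2\leq dM^2n$.

Let $\lambda>0$. Applying $\log(1+x)\geq x-x^2/2$ to the eigenvalues $x\geq0$ of $2\lambda\Gamma$,
$$
\bE\big[e^{-\lambda|\xi|^2}\big]=\det(\mathrm{Id}+2\lambda\Gamma)^{-1/2}\leq\exp\big(-\lambda\tr\Gamma+\lambda^2\tr(\Gamma^2)\big).
$$
Markov's inequality with $\lambda=c/(4dM^2)$ now gives
$$
\bP\big[\|\rw\|_\alpha<\varepsilon\big]\leq\bP\Big[|\xi|^2\leq\frac{cn}2\Big]\leq\exp\Big(-\frac{\lambda cn}{2}+\lambda^2dM^2n\Big)=\exp\Big(-\frac{c^2n}{16dM^2}\Big),
$$
and $n$ is of order $\varepsilon^{-1/\beta}$.
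\end{proof}

\subsection{Limitations}

Lemma \ref{lem:Recentre} costs a factor $2^d$ in the constant $C$. This has no effect on the rate in $\varepsilon$, but the argument is not designed to track the dependence on the dimension.

Like \cite{Sa}, we do not treat the range $\frac14<\alpha\leq\frac13$, where a third level of the lift is required. That level contains integrals such as $\int_s^t(W^i_{s,r})^2\,dW^j_r$. These are quadratic in $W^i$, so the proof of Lemma \ref{lem:Recentre} does not apply to them.

\end{document}
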